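\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcounter{abschnitt}
\newtheorem{satz}{Theorem}[abschnitt]
\newtheorem{koro}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\renewcommand{\theequation}{\arabic{abschnitt}.\arabic{equation}}
\newcommand{\abschnitt}[1]{\vspace{0.9cm}\stepcounter{abschnitt}%
\setcounter{equation}{0}%
\centerline{\large\bf\arabic{abschnitt}. #1}\nopagebreak\vspace{0.6cm}\noindent}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\Ke}{\mathcal{K}^n_e}
\newcommand{\dH}{\,d\mathcal{H}^{n-1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{center}
{\Large\bf The Shape of Convex Bodies \\[0.1cm]
with Projection Bodies of Maximal Volume}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
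\footnotesize{\noindent {\bf Abstract.} Schneider's projection problem asks
for the convex bodies of given volume whose projection bodies have the
largest volume. We prove structure theorems for its solutions, and for all
local maximizers, in every dimension $n\geq 3$, with or without central
symmetry. The boundary of such a body is a union of faces of dimension at
least $n-2$ and of uniformly large size. Its surface area measure is
supported by a set of finite length, and its facet normals are in general
position. Consequently no Cartesian product is a local maximizer, and the
optimal constants are strictly supermultiplicative in the dimension.}
\end{quote}

\abschnitt{Introduction and Statement of Main Results}%
Let $\Kn$ be the space of convex bodies with nonempty interior in $\R^n$,
with the Hausdorff metric, and let $\Ke$ be the subspace of origin symmetric
bodies. Unless stated otherwise, $n\geq 3$. The projection body $\Pi K$ of
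$K\in\Kn$ has support function $h(\Pi K,u)=\vol_{n-1}(K|u^\bot)$,
$u\in S^{n-1}$. The quotient
\[P(K)=\frac{V(\Pi K)}{V(K)^{n-1}}\]
is continuous and affine invariant, so it attains a minimum and a maximum on
both $\Kn$ and $\Ke$. In his study of Blaschke Minkowski homomorphisms,
Schuster \cite{schuster} singled out the determination of these extremes as
major open problems about the operator $\Pi$.

The minimum is the subject of Petty's conjecture. Proofs that it is attained
only by ellipsoids have recently been given in \cite{cflxx} for $n=3$ and in
\cite{openai1} for $n\geq 4$. The maximum is much less understood. Write
\[M_n=\max_{K\in\Kn}P(K),\qquad M_n^e=\max_{K\in\Ke}P(K).\]
Schneider \cite{schneider82} conjectured that $M_n^e=2^n$. Brannen
\cite{brannen} disproved this and proposed that $M_n$ is attained by
simplices. That is true for $n=3$, see \cite{cflxx,fhlx}, but false for all
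$n\geq 9$ by a result of Feng, Hu, Liu and Xu \cite{fhlx}. A product of two
ten-dimensional simplices is also a counterexample \cite{openai2}. Lutwak,
Yang and Zhang \cite{lyz} proved exponential upper bounds for $M_n$ and
$M_n^e$, and Henk \cite{henk} showed that
$M_n^e\geq 2^n(9/8)^{\lfloor n/3\rfloor}$. Saroglou \cite{saroglou} solved
the problem for zonoids, cones and double cones in $\R^3$.

We are not aware of any earlier result that describes the shape of the
maximizers in arbitrary dimension. The purpose of this article is to show
that they are subject to very strong restrictions. We do not determine $M_n$
or $M_n^e$.

Throughout, $\mathcal{C}$ denotes either $\Kn$ or $\Ke$. A body
$K\in\mathcal{C}$ is a {\it local maximizer in} $\mathcal{C}$ if
$P(M)\leq P(K)$ for all $M\in\mathcal{C}$ close to $K$. No regularity of $K$
is assumed. By affine invariance and John's theorem, we lose nothing by
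requiring
\begin{equation}\label{john}
B\subseteq K\subseteq nB,
\end{equation}
where $B$ is the Euclidean unit ball. Let $F(K,u)$ be the face of $K$ with
outer normal $u$, let $V_{n-2}$ be the intrinsic volume of degree $n-2$, and
let $S(K,\cdot)$ be the surface area measure of $K$.

\begin{satz}\label{faces}
There is a constant $c_n>0$ such that every local maximizer $K$ in
$\mathcal{C}$ which satisfies (\ref{john}) has
\[V_{n-2}(F(K,u))\geq c_n\qquad\mbox{for all } u\in\supp S(K,\cdot).\]
In particular, every boundary point of $K$ lies in a face of dimension at
least $n-2$.
\end{satz}

\noindent Thus the boundary of a maximizer can bend in at most one direction
at a time. In terms of normal vectors, the problem becomes one-dimensional,
however large $n$ is:

\begin{satz}\label{length}
There is a constant $C_n$ such that, for $K$ as in Theorem \ref{faces} and
$0<\delta<1$, the set $\supp S(K,\cdot)$ can be covered by $C_n/\delta$
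spherical caps of radius $\delta$. In particular, it has finite
one-dimensional Hausdorff measure.
\end{satz}

\noindent Hence no local maximizer is strictly convex or of class $C^1$, and
for $n\geq 4$ none is a body of revolution. While the normals are few, they
also have to be generic:

\begin{satz}\label{generic}
Let $K$ be a local maximizer in $\mathcal{C}$ and let $H$ be a hyperplane
through the origin. Then there are linearly independent unit vectors
$a_1,\ldots,a_k$ such that the restriction of $S(K,\cdot)$ to $H$ is
concentrated on $\{a_1,\ldots,a_k\}$ if $\mathcal{C}=\Kn$, and on
$\{\pm a_1,\ldots,\pm a_k\}$ if $\mathcal{C}=\Ke$.
\end{satz}

\noindent So any $n$ distinct facet normals of a local maximizer in $\Kn$ are
linearly independent. In $\Ke$ the same holds for any $n$ pairwise
nonparallel facet normals.

Cartesian products are the standard source of lower bounds in Schneider's
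problem. They turn out never to be optimal, not even locally. Here $P=2$ on
segments, so that $M_1=M_1^e=2$.

\begin{koro}\label{products}
No affine image of a Cartesian product of convex bodies of positive
dimensions, and no body $K$ with $\Pi^2K$ homothetic to $K$, is a local
maximizer in $\mathcal{C}$. For all $k,l\geq 1$ with $k+l\geq 3$,
\[M_{k+l}>M_kM_l\qquad\mbox{and}\qquad M^e_{k+l}>M^e_kM^e_l.\]
\end{koro}

\noindent In particular, the counterexample of \cite{openai2} is not a local
maximizer, and Henk's bound is strict for every $n\geq 4$.

Our last result shows that symmetric maximizers obey, in every dimension, a
refinement of Minkowski's quadratic inequality of the kind that Bonnesen
found in the plane. Let $w(L,u)=h(L,u)+h(L,-u)$, and let $V_i(K,L)$ be the
mixed volume of $n-i$ copies of $K$ and $i$ copies of $L$.

\begin{satz}\label{bonnesen}
If $K$ is a local maximizer in $\Ke$, then for all $L\in\Kn$ and all
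$u\in\supp S(K,\cdot)$,
\[V_1(K,L)^2-V(K)V_2(K,L)\geq\frac{1}{(n-1)^2}
\left(V_1(K,L)-\frac{w(L,u)}{w(K,u)}V(K)\right)^2.\]
\end{satz}

Weaker flatness statements, namely the absence of points of positive
curvature, are known for the extremal bodies of two other affine invariants.
They are due to Reisner, Sch\"utt and Werner \cite{rsw} for the volume
product and to Meyer and Reisner \cite{meyerreisner} for the isotropic
constant. The idea of testing extremality by cutting off a small cap comes
from that work. The combination of Minkowski's inequality with the second
projection body goes back to Schneider \cite{schneider87}. The new point in
the proof of Theorem \ref{faces} is estimate (\ref{second}). It bounds the
entire nonlinear change of $V(\Pi K)$ by the first order gain times the
perimeter of the base of the cap, for a cap of any shape.

\abschnitt{Mixed Volumes and Surface Area Measures}%
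The facts recalled in this section can be found in \cite{schneiderbook},
Chapters 4, 5, 7 and 8. The measure $S(K,\cdot)$ is the image of
$\mathcal{H}^{n-1}$ on $\partial K$ under the outer unit normal, which is
unique almost everywhere. For $M,L\in\Kn$, Minkowski's inequality reads
\begin{equation}\label{mink}
V(M)^{n-1}V(L)\leq V_1(M,L)^n,\qquad
V_1(M,L)=\frac1n\int h(L,v)\,dS(M,v).
\end{equation}
Integrals without a specified domain are over $S^{n-1}$.

A finite signed measure $\nu$ on $S^{n-1}$ is {\it centered} if
$\int v\,d\nu(v)=0$. We call a nonnegative measure {\it admissible} if it is
centered, is not concentrated on a great subsphere and, in the case
$\mathcal{C}=\Ke$, is even. By Minkowski's existence and uniqueness theorem,
an admissible measure is the surface area measure of a body in $\mathcal{C}$,
which is unique up to translation. If admissible measures converge weakly to
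$S(K,\cdot)$, then the corresponding bodies, translated so as to have the same
centroid as $K$, converge to $K$.

The operator $\Pi$ is linear in the surface area measure:
\[h(\Pi K,u)=\frac12\int|u\cdot v|\,dS(K,v).\]
For finite signed measures $\nu_1,\ldots,\nu_n$ define the symmetric
multilinear form
\[T(\nu_1,\ldots,\nu_n)=\frac1{n!}\int\!\cdots\!\int|\det(v_1,\ldots,v_n)|\,
d\nu_1(v_1)\cdots d\nu_n(v_n),\]
and put $T(\nu)=T(\nu,\ldots,\nu)$. If $\mu=S(K,\cdot)$, the formulas for the
volume of a zonoid and of its projections give
\begin{equation}\label{zonoid}
V(\Pi K)=T(\mu),\qquad nT(\nu,\mu,\ldots,\mu)=\int h(\Pi^2K,v)\,d\nu(v).
\end{equation}

Finally, $\Pi(K_1\times K_2)=V(K_2)\Pi K_1\times V(K_1)\Pi K_2$, where volumes
and projection bodies of the factors are taken in their own spaces. Hence
\begin{equation}\label{mult}
P(K_1\times K_2)=P(K_1)P(K_2).
\end{equation}

\abschnitt{Blaschke Perturbations}%
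In Sections 3 to 6, $K$ is a local maximizer in $\mathcal{C}$ and
$\mu=S(K,\cdot)$. The next lemma allows us to perturb $\mu$ without solving
the Minkowski problem explicitly.

\begin{lem}\label{compare}
Let $\mu_t$ be admissible measures with $\mu_t\to\mu$ weakly as $t\to0$. Then,
for all sufficiently small $|t|$ and all $L\in\Kn$,
\[T(\mu_t)V(L)\leq P(K)\left(\frac1n\int h(L,v)\,d\mu_t(v)\right)^n.\]
\end{lem}
{\it Proof:} Choose $K_t\in\mathcal{C}$ with $S(K_t,\cdot)=\mu_t$ and
$K_t\to K$. For small $|t|$ we have
$T(\mu_t)=V(\Pi K_t)\leq P(K)V(K_t)^{n-1}$. Now apply (\ref{mink}) to $K_t$
and $L$. \qed

\noindent A suitable homothetic copy of $\Pi^2K$ is inscribed in $K$:

\begin{lem}\label{inscribed}
There is $z\in\R^n$, with $z=0$ if $\mathcal{C}=\Ke$, such that
\[K^\sharp:=\frac{V(K)}{V(\Pi K)}\,\Pi^2K+z\]
is contained in $K$, and such that $\supp\mu$ is contained in the contact set
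\[U=\{u\in S^{n-1}:h(K^\sharp,u)=h(K,u)\}.\]
\end{lem}
{\it Proof:} Put $f=h(K,\cdot)-\frac{V(K)}{V(\Pi K)}h(\Pi^2K,\cdot)$. By
(\ref{zonoid}), $\int f\,d\mu=0$. Let $\omega$ be a nonnegative centered
measure, even if $\mathcal{C}=\Ke$. Apply Lemma \ref{compare} to
$\mu_t=\mu+t\omega$, $t\geq0$, and $L=K$. There is equality at $t=0$, and
comparing derivatives with the help of (\ref{zonoid}) gives
\begin{equation}\label{first}
\int f\,d\omega\geq0.
\end{equation}

If $\mathcal{C}=\Ke$, the choice $\omega=\delta_v+\delta_{-v}$ shows that
$f\geq0$. If $\mathcal{C}=\Kn$, define
\[q(x)=\inf\left\{\int f\,d\omega:\ \omega\geq0,\
\int v\,d\omega(v)=x\right\},\qquad x\in\R^n.\]
By (\ref{first}), $q(0)=0$ and $-f(-v)\leq q(v)\leq f(v)$ for unit vectors
$v$. So $q$ is finite and sublinear, and there is $z\in\R^n$ with
$z\cdot v\leq q(v)\leq f(v)$ on $S^{n-1}$.

In both cases $f(v)-z\cdot v$ is continuous and nonnegative, and its integral
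with respect to $\mu$ is zero. Thus it vanishes on $\supp\mu$. \qed

\abschnitt{Cutting off a Cap}%
We prove Theorem \ref{faces} for all directions in the contact set. Below,
$c$ and $C$ denote positive constants that depend only on $n$ and may change
from line to line.

\begin{satz}\label{contact}
If $K$ satisfies (\ref{john}), then $V_{n-2}(F(K,u))\geq c$ for every
$u\in U$.
\end{satz}
{\it Proof:} Fix $u\in U$ and put $h=h(K,u)\in[1,n]$. Let $d(x)=h-x\cdot u$ be
the depth of $x$ below the supporting hyperplane. For $0\leq s\leq 1/2$ let
\[F_s=K\cap\{d=s\},\qquad a(s)=\vol_{n-1}(F_s),\qquad b(s)=2V_{n-2}(F_s).\]
Then $F_0=F(K,u)$, and for $s>0$ the number $b(s)$ is the measure of the
relative boundary of $F_s$. The sets $F_s$ depend continuously on
$s\in[0,1/2]$. By Brunn's theorem $a^{1/(n-1)}$ is concave, so $a$ is
absolutely continuous.

\medskip\noindent{\it Step 1: Growth of the sections.} Let
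$0\leq s\leq\varepsilon\leq1/2$, $\varepsilon>0$, and let $x_0\in F_0$.
Since $K$ is convex and contains the origin,
\[F_\varepsilon\supseteq\frac{h-\varepsilon}{h-s}F_s,\qquad
F_s\supseteq\frac s\varepsilon F_\varepsilon
+\Big(1-\frac s\varepsilon\Big)x_0.\]
Hence
\begin{equation}\label{perimeter}
(s/\varepsilon)^{n-2}\,b(\varepsilon)\leq b(s)\leq2^{n-2}\,b(\varepsilon).
\end{equation}
Let $D=B\cap u^\bot\subseteq K$. For small $\delta>0$ and
$\lambda=\delta/(h-s)$ we have
$F_{s+\delta}\supseteq(1-\lambda)F_s+\lambda D$. Steiner's formula in
dimension $n-1$ yields
\[a(s+\delta)\geq(1-\lambda)^{n-1}a(s)+\lambda(1-\lambda)^{n-2}b(s),\]
and therefore $(h-s)a'(s)\geq b(s)-(n-1)a(s)$ for almost every $s$. By the
isoperimetric inequality, $a(s)\leq Cb(s)^{(n-1)/(n-2)}$. So there is
$\beta=\beta(n)>0$ such that $b(s)\leq\beta$ implies
\begin{equation}\label{growth}
(n-1)a(s)\leq\frac{b(s)}2\qquad\mbox{and}\qquad a'(s)\geq\frac{b(s)}{2n},
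\end{equation}
the second inequality holding for almost all such $s$.

If $b(0)\geq2^{2-n}\beta$, there is nothing to prove. Otherwise, by continuity
and (\ref{perimeter}), the inequalities (\ref{growth}) hold on
$[0,\varepsilon]$ for every sufficiently small $\varepsilon>0$. Fix such an
$\varepsilon$, write $b=b(\varepsilon)>0$, and put
\[W=\int_0^\varepsilon a(s)\,ds,\qquad
G=\varepsilon a(\varepsilon)-W=\int_0^\varepsilon sa'(s)\,ds.\]
Thus $W$ is the volume of the cap $K\cap\{d\leq\varepsilon\}$. From
(\ref{perimeter}) and (\ref{growth}) we get
\begin{equation}\label{gain}
G\geq\frac1{2n}\int_0^\varepsilon sb(s)\,ds\geq\frac{\varepsilon^2b}{2n^2}>0,
\qquad W^2\leq\varepsilon^2a(\varepsilon)^2\leq\varepsilon^2b^2\leq 2n^2bG.
\end{equation}

\medskip\noindent{\it Step 2: The normals on the cap.} Let
$\Gamma=\partial K\cap\{d<\varepsilon\}$. For almost every $x\in\Gamma$ write
the outer unit normal as
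\[v(x)=\alpha(x)u+p(x),\qquad p(x)\in u^\bot.\]
On $F_0$ we have $p=0$ almost everywhere, and the sets $\partial K\cap\{d=s\}$
with $0<s\leq\varepsilon$ are $\mathcal{H}^{n-1}$-null. The tangential gradient
of $d$ has length $|p|$. The coarea formula and the divergence theorem give,
for $0<s\leq\varepsilon$,
\begin{equation}\label{coarea}
\int_{\Gamma\cap\{d\leq s\}}|p|\dH=\int_0^sb(r)\,dr,\qquad
\int_{\Gamma\cap\{d\leq s\}}v\dH=a(s)u.
\end{equation}
Moreover, $\alpha\,(x\cdot u)+p\cdot x=h(K,v)>0$, $x\cdot u\geq1/2$ and
$|x|\leq n$. Hence $\alpha\geq-2n|p|$, that is,
\begin{equation}\label{alpha}
0\leq|\alpha|-\alpha\leq4n|p|.
\end{equation}
By (\ref{coarea}) and (\ref{gain}),
\[\int_\Gamma d\,\alpha\dH=\int_0^\varepsilon(a(\varepsilon)-a(s))\,ds=G,
\qquad\int_\Gamma d\,|p|\dH=\int_0^\varepsilon sb(s)\,ds\leq2nG.\]
Together with (\ref{alpha}), this shows that
\begin{equation}\label{moment}
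\int_\Gamma d\,(|\alpha|+|p|)\dH\leq CG.
\end{equation}

Cutting off the cap changes the surface area measure by
\[\nu=a(\varepsilon)\delta_u-\int_\Gamma\delta_{v(x)}\dH(x)
=\int_\Gamma\big(\alpha(x)\delta_u-\delta_{v(x)}\big)\dH(x).\]
This measure is centered and is concentrated on $\supp\mu\cup\{u\}\subseteq U$.
The divergence theorem for the vector field $x$ on the cap gives
$nW=\int_\Gamma x\cdot v\dH-(h-\varepsilon)a(\varepsilon)$. Therefore
\begin{equation}\label{linear}
\int h(K,v)\,d\nu(v)=\varepsilon a(\varepsilon)-nW=G-(n-1)W.
\end{equation}

\medskip\noindent{\it Step 3: The second order term.} We claim that, for every
nonnegative measure $\sigma$ of total mass at most $C$,
\begin{equation}\label{second}
|T(\nu,\nu,\sigma,\ldots,\sigma)|\leq CbG.
\end{equation}
Fix unit vectors $w_3,\ldots,w_n$ and write
$[y,y']=\det(y,y',w_3,\ldots,w_n)$. This form is alternating, and
$|[y,y']|\leq|y||y'|$. It suffices to bound
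\[\iint|[y,y']|\,d\nu(y)\,d\nu(y')=\int_\Gamma\int_\Gamma k(x,x')\dH(x)\dH(x'),\]
where, with primes indicating values at $x'$,
\[k(x,x')=|[v,v']|-\alpha\,|[u,p']|-\alpha'\,|[p,u]|.\]
The kernel $k$ is symmetric. Since
$[v,v']=\alpha[u,p']+\alpha'[p,u]+[p,p']$, we obtain from (\ref{alpha}) that
\begin{align*}
|k(x,x')|&\leq\Big||[v,v']|-|\alpha|\,|[u,p']|\Big|
+(|\alpha|-\alpha)|p'|+|\alpha'||p|\\
&\leq|p|\,\big(2|\alpha'|+(4n+1)|p'|\big).
\end{align*}
We use this bound when $x$ is the shallower of the two points. By symmetry,
(\ref{coarea}), (\ref{perimeter}) and (\ref{moment}),
\begin{align*}
\int_\Gamma\int_\Gamma|k|
&\leq C\int_\Gamma\left(\int_{\Gamma\cap\{d\leq d(x')\}}|p|\dH\right)
(|\alpha'|+|p'|)\dH(x')\\
&\leq Cb\int_\Gamma d(x')\,(|\alpha'|+|p'|)\dH(x')\leq CbG.
\end{align*}
This proves (\ref{second}).

\medskip\noindent{\it Step 4: Comparison.} If $\mathcal{C}=\Kn$, let $m=1$ and
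$K'=K\cap\{d\geq\varepsilon\}$. If $\mathcal{C}=\Ke$, let $m=2$ and
$K'=K\cap\{|x\cdot u|\leq h-\varepsilon\}$. Then $K'\in\mathcal{C}$ and
$V(K')=V(K)-mW$. The difference $\bar\nu=S(K',\cdot)-\mu$ equals $\nu$ in the
first case, and the sum of $\nu$ and its reflection in the second. As
$|\det|$ is even in each variable, $\bar\nu$ may be replaced by $m\nu$ in any
argument of $T$.

For $0\leq t\leq1$, the measure $\mu_t=\mu+t\bar\nu$ is nonnegative, and its
mass is at most the surface area of $nB$. By Taylor's formula,
\[V(\Pi K')=T(\mu)+mnT(\nu,\mu,\ldots,\mu)
+m^2n(n-1)\int_0^1(1-t)T(\nu,\nu,\mu_t,\ldots,\mu_t)\,dt.\]
Since $\nu$ is centered and concentrated on $U$, (\ref{zonoid}) and
(\ref{linear}) give
\[nT(\nu,\mu,\ldots,\mu)=\frac{V(\Pi K)}{V(K)}\int h(K^\sharp,v)\,d\nu(v)
=\frac{V(\Pi K)}{V(K)}\,\big(G-(n-1)W\big).\]
By (\ref{john}), $V(K)$ and $V(\Pi K)$ lie between positive constants
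depending only on $n$. Thus (\ref{second}) yields
\[\frac{V(\Pi K')}{V(\Pi K)}\geq1+\frac{m\,(G-(n-1)W)}{V(K)}-CbG.\]
On the other hand, $P(K')\leq P(K)$ for small $\varepsilon$. With
(\ref{gain}), this implies
\[\frac{V(\Pi K')}{V(\Pi K)}\leq\left(1-\frac{mW}{V(K)}\right)^{n-1}
\leq1-\frac{m(n-1)W}{V(K)}+CbG.\]
Hence $G\leq CbG$. Since $G>0$, we conclude that $b(\varepsilon)\geq c$.
Letting $\varepsilon\to0$ gives $b(0)\geq c$. \qed

\noindent{\it Proof of Theorem \ref{faces}:} The inequality follows from
Theorem \ref{contact} and Lemma \ref{inscribed}. Almost every boundary point
has its outer normal in $\supp\mu$, so such points are dense in $\partial K$.
By compactness, every boundary point lies in $F(K,u)$ for some
$u\in\supp\mu$. \qed

\noindent{\it Proof of Theorem \ref{length}:} Let $u\in U$, $0<r<1/4$,
$D=B\cap u^\bot$ and $F'=F(K,u)|u^\bot$. The part of $\partial(K+B)$ facing the
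direction $u$ is the graph of $h(K,u)+1-g$, where $g\geq0$ is a convex
function on $(K+B)|u^\bot$. For $y\in F(K,u)$ and $w\in2rD$, the point
$y+w+\sqrt{1-|w|^2}\,u$ belongs to $K+B$. Hence $g\leq4r^2$ on $F'+2rD$, and by
convexity all subgradients of $g$ on $F'+rD$ have length at most $4r$. So the
normals of $K+B$ above $F'+rD$ lie in the spherical cap $N(u,4r)$ with center
$u$ and radius $4r$. By Steiner's formula and Theorem \ref{contact},
\[S(K+B,N(u,4r))\geq\vol_{n-1}(F'+rD)\geq2rV_{n-2}(F(K,u))\geq cr.\]
The total mass of $S(K+B,\cdot)$ is at most $C$. Therefore a subset of $U$
whose points have mutual spherical distances greater than $8r$ has at most
$C/r$ elements. Taking $r=\delta/8$ and a maximal such subset gives the
required covering. \qed

\abschnitt{Tilting the Normals}%
The volume of $\Pi K$ has a convex kink whenever $n$ normals of $K$ are
linearly dependent. We show that the volume of $K$ cannot compensate for it.
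Translate $K$ so that the origin is an interior point. Let $X$ be the space of
continuous functions $\varphi$ on $S^{n-1}$ with $\int\varphi\,d\mu=0$ if
$\mathcal{C}=\Kn$, and the space of odd continuous functions if
$\mathcal{C}=\Ke$. For $\varphi\in X$ and $e\in\R^n$ put
\[\Delta_{\varphi,e}(v_1,\ldots,v_n)=\sum_{i=1}^n\varphi(v_i)
\det(v_1,\ldots,v_{i-1},e,v_{i+1},\ldots,v_n).\]

\begin{lem}\label{kink}
For $\mu^{\otimes n}$-almost every linearly dependent tuple
$(v_1,\ldots,v_n)$, we have $\Delta_{\varphi,e}(v_1,\ldots,v_n)=0$ for all
$\varphi\in X$ and $e\in\R^n$.
\end{lem}
{\it Proof:} Since $X$ is separable, it suffices to treat fixed $\varphi$ and
$e$. For small $|t|$ let $v_t=v+t\varphi(v)e$, and let $\mu_t$ be the image of
the measure $|v_t|\,d\mu(v)$ under $v\mapsto v_t/|v_t|$. Then $\mu_t$ is
admissible and $\mu_t\to\mu$ weakly. All vectors are moved in the same
direction $e$, so
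\[T(\mu_t)=\frac1{n!}\int|\det+t\Delta_{\varphi,e}|\,d\mu^{\otimes n}.\]
This is a convex function of $t$, and its right and left derivatives at $0$
differ by
\begin{equation}\label{jump}
\frac2{n!}\int_{\{\det=0\}}|\Delta_{\varphi,e}|\,d\mu^{\otimes n}.
\end{equation}

Consider the convex body
$L_t=\{x:x\cdot v_t\leq h(K,v)\mbox{ for all }v\in S^{n-1}\}$. Its gauge
function is
\[\|x\|_t=\max_{v\in S^{n-1}}\frac{x\cdot v+t\varphi(v)\,x\cdot e}{h(K,v)},\]
which is Lipschitz in $t$, uniformly for $x\in S^{n-1}$. For $t=0$ the maximum
is attained exactly at the outer normals of $K$ at $x/\|x\|_0$, and this
normal is unique for almost every $x\in S^{n-1}$. For these $x$, the function
$t\mapsto\|x\|_t$ is differentiable at $0$. By dominated convergence, so is
$V(L_t)=\frac1n\int\|x\|_t^{-n}\,dx$.

Since $\int h(L_t,v)\,d\mu_t(v)=\int h(L_t,v_t)\,d\mu(v)\leq nV(K)$, Lemma
\ref{compare} gives
\[T(\mu_t)\leq T(\mu)\,V(K)/V(L_t),\]
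with equality at $t=0$. A convex function that is touched from above at $0$ by
a function differentiable at $0$ is itself differentiable there. Hence
(\ref{jump}) vanishes. \qed

\noindent{\it Proof of Theorem \ref{generic}:} Call two unit vectors {\it
different} if they are distinct, for $\mathcal{C}=\Kn$, or not parallel, for
$\mathcal{C}=\Ke$. Let $A$ be the support of the restriction of $\mu$ to
$H\cap S^{n-1}$, let $E$ be its linear hull, and let $a_1,\ldots,a_k\in A$ be a
basis of $E$. Suppose that $A$ contains a vector $a_{k+1}$ which is different
from each of $a_1,\ldots,a_k$. Since $k\leq n-1$ and $\supp\mu$ spans $\R^n$,
we can choose $a_{k+2},\ldots,a_n\in\supp\mu$ linearly independent modulo $E$.

Let $v_i$ range over a small neighborhood of $a_i$, taken in $E\cap S^{n-1}$
for $i\leq k+1$ and in $S^{n-1}$ for $i>k+1$. The resulting tuples form a set
of positive $\mu^{\otimes n}$-measure. Each of them has rank exactly $n-1$ and
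consists of pairwise different vectors. By Lemma \ref{kink}, one of them
satisfies $\Delta_{\varphi,e}(v_1,\ldots,v_n)=0$ for all $\varphi$ and $e$.

Let $\sum\gamma_iv_i=0$ be a nontrivial relation for this tuple, and let $e$ be
a normal vector of the hyperplane $H'$ that it spans. The adjugate of the
matrix $(v_1,\ldots,v_n)$ has rank one, so $\Delta_{\varphi,e}$ is a fixed
nonzero multiple of $\sum\gamma_i\varphi(v_i)$. Hence
\[\sum_{i=1}^n\gamma_i\varphi(v_i)=0\qquad\mbox{for all }\varphi\in X.\]
But the values $\varphi(v_1),\ldots,\varphi(v_n)$ can be prescribed freely. For
$\mathcal{C}=\Ke$ this is clear, as no two $v_i$ are parallel. For
$\mathcal{C}=\Kn$, the condition $\int\varphi\,d\mu=0$ can be restored by
changing $\varphi$ near a point of $\supp\mu$ outside $H'$. This contradicts
$(\gamma_1,\ldots,\gamma_n)\neq0$. \qed

\noindent{\it Proof of Corollary \ref{products}:} Let $K$ be a local
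maximizer. If $\Pi^2K$ is homothetic to $K$, then so is $K^\sharp$. As
$K^\sharp\subseteq K$ and the two support functions agree on $\supp\mu$, we get
$K^\sharp=K$ and $U=S^{n-1}$. But $K$ has an exposed point, that is, a face
$F(K,u)$ consisting of one point. After the normalization (\ref{john}), this
contradicts Theorem \ref{contact}.

Now let $K=K_1\times K_2$, with factors in orthogonal subspaces $E_1$ and $E_2$
of positive dimensions. The restriction of $\mu$ to $E_i$ is a positive
multiple of the surface area measure of $K_i$ in $E_i$, and is therefore
nonzero and centered. For $\mathcal{C}=\Kn$, this contradicts Theorem
\ref{generic}. For $\mathcal{C}=\Ke$, Theorem \ref{generic} shows that $K_1$
and $K_2$ are parallelotopes. Then $K$ is a parallelotope and $\Pi^2K$ is a
dilate of $K$, which we have just excluded.

By (\ref{mult}), the product of maximizers in dimensions $k$ and $l$ has the
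value $M_kM_l$, or $M_k^eM_l^e$ in the symmetric case. It is not a maximizer
when $k+l\geq3$, which gives the strict inequalities. \qed

\abschnitt{A Bonnesen Inequality for Maximizers}%
{\it Proof of Theorem \ref{bonnesen}:} We may assume that $V(K)=1$, and we
abbreviate $V_i=V_i(K,L)$. Let $\omega$ be the restriction of $\mu$ to a
symmetric neighborhood of $\{u,-u\}$, normalized so that
$\int h(K,v)\,d\omega(v)=1$, and put $\lambda=\int h(L,v)\,d\omega(v)$. The
measures $\mu_t=\mu+t\omega$ are admissible for small $t$ of either sign. By
(\ref{zonoid}), Lemma \ref{inscribed} and
$T(\omega,\omega,\mu,\ldots,\mu)\geq0$,
\[T(\mu_t)\geq P(K)\big(1+t-O(|t|^3)\big).\]
Lemma \ref{compare}, applied to the body $K+sL$ with $s>0$, gives
\[\big(1+t-O(|t|^3)\big)\left(1+nsV_1+\binom n2s^2V_2+O(s^3)\right)
\leq\left(1+sV_1+\frac{t(1+s\lambda)}n\right)^n.\]
Put $t=\tau s$ with $\tau\in\R$ fixed, and let $s\to0$. The terms of order $0$
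and $1$ agree, and those of order $2$ yield
\[\tau(V_1-\lambda)\leq\binom n2(V_1^2-V_2)+\frac{n-1}{2n}\,\tau^2.\]
Since $\tau$ is arbitrary, $(V_1-\lambda)^2\leq(n-1)^2(V_1^2-V_2)$. As the
neighborhood shrinks to $\{u,-u\}$, the number $\lambda$ tends to
$w(L,u)/w(K,u)$. \qed

This proof also works for $n=2$. There $P$ is constant on $\mathcal{K}_e^2$, so
every symmetric body is a maximizer, and one recovers Bonnesen's classical
inequality with its sharp constant.

\abschnitt{Final remarks}%
Theorems \ref{faces} and \ref{length} leave room for boundary pieces that are
swept out by one-parameter families of $(n-2)$-dimensional faces. For $n=3$
such pieces should be expected. Every origin symmetric double cone in $\R^3$
has $P=9$, see \cite{saroglou}, and Brannen \cite{brannen} conjectured that
$M_3^e=9$. If so, the double cone over a disc is a maximizer. Its faces have
dimension at most one and its normals fill two circles, so neither the
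dimension $n-2$ in Theorem \ref{faces} nor the dimension one in Theorem
\ref{length} could be improved for $n=3$. We do not know whether the
maximizers are polytopes for $n\geq4$.

By Corollary \ref{products} and the upper bounds in \cite{lyz}, the limits of
$M_n^{1/n}$ and $(M_n^e)^{1/n}$ exist, are finite, and are strictly larger than
every term of the respective sequence. Thus the exponential growth rate in
Schneider's problem cannot be attained by the Cartesian powers of any single
convex body.

\end{document}
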